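\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\llt}{LLT}

\title[Haglund's conjecture via $q$-commuting variables]{Haglund's conjecture for multi-$t$ Macdonald polynomials via $q$-commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Haglund's conjecture on two-row multi-$t$ Macdonald polynomials, which is a theorem of Lee, Oh, and Rhoades. Both sides of the identity are written as products in an algebra of $q$-commuting variables, where one is turned into the other by sliding dominoes to the left.
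\end{abstract}

\maketitle

\section{Introduction}

The \emph{modified Macdonald polynomials} $\widetilde H_\mu[X;q,t]$ are a transformed version of the symmetric functions of Macdonald \cite{Mac88}. The formula of Haglund, Haiman, and Loehr \cite{HHL05} writes $\widetilde H_\mu$ as a sum over fillings of $\mu$, in which each descent contributes a power of $t$. Giving every cell its own variable in place of $t$ produces the \emph{multi-$t$ Macdonald polynomial} $\widetilde H_\mu[X;q,t_1,t_2,\dots]$.

The \emph{LLT polynomials} of Lascoux, Leclerc, and Thibon \cite{LLT97} are generating functions for fillings of tuples of skew shapes. When all the shapes are single cells, the polynomial is called \emph{unicellular}, and it depends only on a Dyck path. We write $D(h_1,\dots,h_n)$ for the Dyck path with column heights $h_1,\dots,h_n$.

Haglund conjectured that suitable specializations of a two-row multi-$t$ Macdonald polynomial are unicellular LLT polynomials. This was proved by Lee, Oh, and Rhoades \cite[Theorem~1.1]{LOR22}.

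\begin{thm}\label{thm:main}
Let $\mu=(n-k,k)$ be a partition, and attach $t_j$ to the $j$-th cell from the left in its upper row. For all integers $k\le h_1\le\dots\le h_k\le n$,
\[
\widetilde H_\mu[X;q,q^{h_k-k},q^{h_{k-1}-k},\dots,q^{h_1-k}]
=\llt_{D(h_1,\dots,h_k,n,\dots,n)}[X;q].
\]
\end{thm}

The proof in \cite{LOR22} first reverses the order of the columns of $\mu$, using a theorem of Lee \cite{Lee21} on commuting dominoes. It then checks the identity for near-staircase paths, and reaches all other paths by an induction with row and column linear relations.

We give a direct proof, which starts from the definitions and treats all paths at once. A Dyck path as in the theorem becomes a word in two elements $A,B$ of an algebra of $q$-commuting variables, and a column of height two becomes an element $\Delta(z)$ with $\Delta(1)=AB$. Expanding a product of two binomials shows that moving $\Delta(z)$ to the left past $B$ multiplies $z$ by $q$, while moving it past $A$ divides $z$ by $q$. The theorem follows by moving each factor $AB$ to the front of the word.

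The closest earlier work, besides \cite{LOR22}, is the factorization of words in Guay-Paquet's path algebra by Nadeau and Tewari \cite{NT22}. Our commutation rules also have counterparts in \cite{Mil19,KLO22}. Counting inversions with $q$-commuting variables is a classical device, going back at least to Sch\"utzenberger \cite{Sch53}. No result of these papers is used in the proof.

Section~\ref{sec:background} writes the two sides of Theorem~\ref{thm:main} as sums over pairs of words, and Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:remarks} compares the argument with earlier work and records a refinement.

\section{Background}\label{sec:background}

\subsection{Combinatorics}
Throughout, $m:=n-k\ge k$. It suffices to prove Theorem~\ref{thm:main} in finitely many variables $X=(x_1,\dots,x_N)$, with $N$ arbitrary, so all entries of words and tableaux lie in $[N]=\{1,\dots,N\}$. For a word $w$, let $x^w:=\prod_i x_{w_i}$ and $\inv(w):=|\{(i,j):i<j,\ w_i>w_j\}|$.

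Given integers $0\le r_1\le\dots\le r_k\le m$ and words $\alpha\in[N]^k$ and $\beta\in[N]^m$, put
\[
\inv_r(\alpha,\beta):=\inv(\alpha)+\inv(\beta)+|\{(i,j): j\le r_i,\ \alpha_i>\beta_j\}|.
\]
We write $\delta$ for the sequence $(0,1,\dots,k-1)$.

\subsection{LLT polynomials and modified Macdonald polynomials}
We use the French conventions of \cite{HHL05,LOR22}, in which the cell in row $i$ and column $j$ has content $i-j$. The LLT polynomial of a tuple of skew shapes is the sum of $q^{\inv(T)}x^T$ over all tuples $T$ of semistandard tableaux of these shapes. Here $\inv(T)$ counts the pairs of entries $s>s'$ such that either
\begin{itemize}
\item $s$ and $s'$ have the same content and $s$ lies in an earlier shape, or
\item the content of $s$ exceeds that of $s'$ by one and $s$ lies in a later shape.
\end{itemize}

For a tuple of single cells, reading the entries by decreasing content gives the usual formula
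\[
\llt_{D(h_1,\dots,h_n)}[X;q]=\sum_{w\in[N]^n}q^{|\{(i,j)\,:\,i<j\le h_i,\ w_i>w_j\}|}\,x^w .
\]
For the path in Theorem~\ref{thm:main}, set $r_i:=h_i-k$, and split $w$ into its first $k$ letters $\alpha$ and its last $m$ letters $\beta$. Then
\begin{equation}\label{eq:llt}
\llt_{D(h_1,\dots,h_k,n,\dots,n)}[X;q]=\sum_{\alpha,\beta}q^{\inv_r(\alpha,\beta)}\,x^\alpha x^\beta .
\end{equation}

The $j$-th cell in the upper row of $\mu=(m,k)$ has arm $k-j$ and leg $0$. The definition of the multi-$t$ Macdonald polynomial in \cite[Section~2.2]{LOR22} therefore reads
\[
\widetilde H_\mu[X;q,t_1,\dots,t_k]=\sum_{S\subseteq[k]}\Big(\prod_{j\in S}q^{j-k}t_j\Big)\llt_{R(S)}[X;q].
\]
The tuple $R(S)$ consists of $k$ dominoes with contents $1,2$, followed by $m-k$ cells of content $1$. The $j$-th domino is vertical if $j\in S$ and horizontal otherwise.

List the entries of content $2$ as $\alpha$ and those of content $1$ as $\beta$. A filling of $R(S)$ is semistandard exactly when $S=\{j:\alpha_j>\beta_j\}$, and it then has $\inv_\delta(\alpha,\beta)$ inversions. Hence
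\begin{equation}\label{eq:mac}
\widetilde H_\mu[X;q,t_1,\dots,t_k]=\sum_{\alpha,\beta}q^{\inv_\delta(\alpha,\beta)}\Big(\prod_{j\,:\,\alpha_j>\beta_j}q^{j-k}t_j\Big)x^\alpha x^\beta .
\end{equation}

\section{Proving Haglund's conjecture}\label{sec:proof}

\subsection{Commutation relations}
Let $\cA$ be the $\QQ(q)$-algebra with generators $a_1,\dots,a_N$ and $b_1,\dots,b_N$ and relations
\begin{equation}\label{eq:relations}
\begin{aligned}
a_ia_j&=q\,a_ja_i,\qquad b_ib_j=q\,b_jb_i,\qquad b_ja_i=q\,a_ib_j &&\text{for } i>j,\\
b_ja_i&=a_ib_j &&\text{for } i\le j.
\end{aligned}
\end{equation}
This is a skew polynomial ring, with basis the ordered monomials $a_1^{d_1}\cdots a_N^{d_N}b_1^{e_1}\cdots b_N^{e_N}$. Ordered monomials multiply by adding exponents, up to a power of $q$. Comparing lexicographically largest terms thus shows that $\cA$ has no zero divisors.

For $z\in\QQ(q)$, define
\[
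A:=\sum_i a_i,\qquad B:=\sum_j b_j,\qquad
\Delta(z):=\sum_{i\le j}a_ib_j+z\sum_{i>j}a_ib_j .
\]
Note that $\Delta(1)=AB$. We think of $A$ as an upper cell, of $B$ as a lower cell, and of $\Delta(z)$ as a domino in which a descent has weight $z$.

\begin{proposition}\label{prop:slide}
For every $z$, we have $B\,\Delta(z)=\Delta(qz)\,B$ and $A\,\Delta(qz)=\Delta(z)\,A$.
\end{proposition}

\begin{proof}
If $QP=qPQ$, then
\begin{align}
(qP+Q)(zP+Q)&=qzP^2+q(1+z)PQ+Q^2=(qzP+Q)(P+Q),\label{eq:one}\\
(P+Q)(P+qzQ)&=P^2+q(1+z)PQ+qzQ^2=(P+zQ)(P+qQ).\label{eq:two}
\end{align}

Fix $i$, and take $P=\sum_{j<i}b_j$ and $Q=\sum_{j\ge i}b_j$. By \eqref{eq:relations}, we have $QP=qPQ$ and $Ba_i=a_i(qP+Q)$. The terms of $\Delta(z)$ containing $a_i$ add up to $a_i(zP+Q)$, and \eqref{eq:one} gives
\[
B\cdot a_i(zP+Q)=a_i(qP+Q)(zP+Q)=a_i(qzP+Q)\cdot B .
\]
Summing over $i$ proves the first relation.

Now fix $j$, and take $P=\sum_{i\le j}a_i$ and $Q=\sum_{i>j}a_i$. Then $QP=qPQ$ and $b_jA=(P+qQ)b_j$. The terms of $\Delta(z)$ containing $b_j$ add up to $(P+zQ)b_j$, and \eqref{eq:two} gives
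\[
A\cdot(P+qzQ)b_j=(P+zQ)(P+qQ)b_j=(P+zQ)b_j\cdot A .
\]
Summing over $j$ proves the second relation.
\end{proof}

\subsection{Proof of Haglund's conjecture}
Let $\varphi\colon\cA\to\QQ(q)[X]$ be the linear map sending $a_1^{d_1}\cdots a_N^{d_N}b_1^{e_1}\cdots b_N^{e_N}$ to $\prod_i x_i^{d_i+e_i}$. Consider a shuffle of $a_{\alpha_1}\cdots a_{\alpha_k}$ with $b_{\beta_1}\cdots b_{\beta_m}$ in which exactly $r_i$ of the $b$'s precede the $i$-th $a$. Sorting it by \eqref{eq:relations} produces one factor $q$ for each pair counted by $\inv_r(\alpha,\beta)$, so its image under $\varphi$ is $q^{\inv_r(\alpha,\beta)}x^\alpha x^\beta$.

Put $r_i=h_i-k$ and
\[
W:=B^{r_1}A\,B^{r_2-r_1}A\cdots B^{r_k-r_{k-1}}A\,B^{m-r_k}.
\]
Expanding the products below and comparing with \eqref{eq:llt} and \eqref{eq:mac}, we get
\begin{align}
\llt_{D(h_1,\dots,h_k,n,\dots,n)}[X;q]&=\varphi(W),\label{eq:phi-llt}\\
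\widetilde H_\mu[X;q,t_1,\dots,t_k]&=\varphi\big(\Delta(q^{1-k}t_1)\,\Delta(q^{2-k}t_2)\cdots\Delta(t_k)\,B^{m-k}\big)\label{eq:phi-mac}
\end{align}
for all $t_1,\dots,t_k\in\QQ(q)$.

For $0\le i\le k$, let $W_i$ be the word with $i$ letters $A$ and $m+i$ letters $B$ in which exactly $r_j$ letters $B$ precede the $j$-th $A$, for each $j\le i$. Thus $W_k=WB^k$ and $W_0=B^m$.

Let $i\ge1$. Since $r_i<m+i$, the last $A$ of $W_i$ is followed by a $B$, and deleting this pair leaves $W_{i-1}$. The pair equals $\Delta(1)$, and to its left stand $r_i$ letters $B$ and $i-1$ letters $A$. Moving it to the front by Proposition~\ref{prop:slide} gives
\[
W_i=\Delta(q^{r_i-(i-1)})\,W_{i-1}.
\]
Apply this for $i=k,\dots,1$, and cancel $B^k$ on the right, which is allowed because $m\ge k$ and $\cA$ has no zero divisors. We obtain
\begin{equation}\label{eq:factor}
W=\Delta(q^{1-k}q^{r_k})\,\Delta(q^{2-k}q^{r_{k-1}})\cdots\Delta(q^{r_1})\,B^{m-k}.
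\end{equation}
By \eqref{eq:phi-llt} and \eqref{eq:phi-mac}, applying $\varphi$ to \eqref{eq:factor} gives Theorem~\ref{thm:main}.\qed

\medskip
For example, take $\mu=(3,2)$ and $(h_1,h_2)=(2,5)$, so that $W=ABBBA$. Then
\[
WB^2=ABBB\,(AB)\,B=\Delta(q^2)\,(AB)\,BBB=\Delta(q^2)\,\Delta(1)\,B^3 .
\]
Hence $W=\Delta(q^2)\Delta(1)B$, and $\llt_{D(2,5,5,5,5)}[X;q]=\widetilde H_{(3,2)}[X;q,q^3,1]$.

\section{Concluding remarks}\label{sec:remarks}

\subsection{LLT-equivalences}
The two rules of Proposition~\ref{prop:slide} are algebraic forms of known kinds of relations. The rule for $A$ corresponds to the domino case of Miller's relation between a ribbon and a cell \cite{Mil19}, stated in \cite[Proposition~3.3]{LOR22}. The rule for $B$ exchanges a column of height two with a column of height one, in the manner of the column exchange rule of Kim, Lee, and Oh \cite{KLO22}. A column with an arbitrary descent weight is a weighted corner in the sense of Carlsson and Mellit \cite[Section~3.2]{CM18}.

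\subsection{The path algebra}
We have $BA=\Delta(q)$ and $(1+q)\Delta(q)=q\Delta(1)+\Delta(q^2)$. Multiplying the second identity by $B$ on the right, or by $A$ on the left, and using Proposition~\ref{prop:slide} yields
\[
(1+q)BAB=qAB^2+B^2A,\qquad (1+q)ABA=qA^2B+BA^2 .
\]
These are the defining relations of Guay-Paquet's path algebra, which Nadeau and Tewari \cite{NT22} identified as a down-up algebra. They are quantum Serre relations up to a twist, and realizing such relations by sums of $q$-commuting variables is the idea of Feigin's homomorphism (see \cite{Ber96}).

In this dictionary, the factors $\mathrm{wt}_i$ of the zigzag expansion in \cite[Section~3.3]{NT22} become $\Delta(q^i)$, and \eqref{eq:factor} corresponds to that expansion. What the present proof adds is the algebra $\cA$, in which these factors are the columns of the Haglund--Haiman--Loehr formula, and the sliding argument, which produces them in the order required by the theorem.

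\subsection{A refinement}
Identity \eqref{eq:factor} holds in $\cA$, before $\varphi$ is applied. Comparing the coefficients of one ordered monomial shows that, for $t_j=q^{h_{k+1-j}-k}$, the sums \eqref{eq:llt} and \eqref{eq:mac} still agree when $\alpha$ and $\beta$ are each restricted to the rearrangements of a fixed word. It would be interesting to know how far this kind of factorization extends.

\begin{question}
For a partition $\mu$ with at least three rows, which specializations of the $t_i$ to powers of $q$ turn $\widetilde H_\mu[X;q,t_1,t_2,\dots]$ into a single unicellular LLT polynomial?
\end{question}

\end{document}
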